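# Retaining the Truth under Majority Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In majority dynamics, agents start with independent noisy signals about a binary truth and repeatedly adopt the prevailing opinion of their neighbors. Tamuz and Tessler conjectured that on large bounded-degree networks the truth can be recovered from the limiting opinions. For networks constrained only by their growth, they proved this when the signal accuracy exceeds a threshold that depends on the degree and the growth function. We settle the conjecture for networks of uniformly subexponential growth. Every accuracy above $1/2$ suffices, the error is exponentially small on finite networks, and it is zero on infinite ones. We also show that an absolute level of accuracy suffices on *every* finite network of sublinear maximum degree: $4/5$ under synchronous updates and $0.999$ under asynchronous ones. Our concentration steps resemble a bounded-influence argument from the study of liquid democracy.

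**Keywords:** majority dynamics, social learning, retention of information, zero-temperature Ising model

## 1. Introduction

*Majority dynamics* is a basic model of opinion exchange. Each agent in a social network holds one of two opinions and repeatedly replaces it by the majority opinion among its neighbors. In the *epistemic* setting one opinion is correct, and each initial opinion is correct independently with probability $p>1/2$. An observer of the initial opinions can then identify the truth with high probability. The question is whether an observer of the *final* opinions can still do so. If so, the network is said to *retain information*.

The danger is that influence is transitive, so a few agents may end up deciding for everyone. Berger (2001) constructed arbitrarily large networks in which eighteen agents, if they agree, convert the whole population. His networks have unbounded degrees. Tamuz and Tessler (2015, Conjecture 1.2) conjectured that the probability of error tends to zero along every growing sequence of bounded-degree networks, for every $p>1/2$.

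They obtained two positive results. The first covers every $p>1/2$ but requires symmetry: the network must be an invariant random subgraph of a slowly growing quasi-transitive graph (their Theorem 1.7). The second requires only that degrees are at most $d$ and that growth is bounded by a slowly growing function $f$. However, it applies only when $p$ exceeds a threshold $p_0(f,d)<1$ (their Theorem 1.8). To our knowledge, the case of weak signals without symmetry has been unresolved even for subgraphs of $\mathbb Z^2$.

Berinsky et al. (2021) face a similar danger in liquid democracy, where votes are delegated transitively. They show that two conditions avert it. No voter should have much influence, and the expected tally should move toward the truth by an amount linear in the population. Concentration does the rest. For limiting opinions we have no such bound on influence, since a change of opinion may arrive arbitrarily late and from arbitrarily far away. We show that it is enough to verify two similar conditions for quantities that *bound* a suitable tally of the limiting opinions.

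### 1.1. Our Contributions and Techniques

We prove the conjecture in two regimes, under both synchronous and asynchronous updates.

#### 1.1.1. Weak Signals

Our main result (Theorem 1) is that every $p>1/2$ suffices on networks of uniformly subexponential growth. These include all subgraphs of $\mathbb Z^k$, for every $k$. In fact, the limiting opinions distinguish any two initial biases.

Our test counts the regions of a fixed large size that end up *unanimous*. Unanimity is exponentially unlikely in the volume of a region, and the exponent depends strictly on the bias. The rest of the network can at best act like a permanently supportive boundary. A region can build such a boundary for itself, at a cost that is exponential only in its perimeter. When the perimeter is small relative to the volume, the bias therefore matters more than anything the rest of the network does.

#### 1.1.2. Strong Signals

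Theorem 2 removes the growth assumption on finite networks and makes the threshold an absolute constant. The only requirement is that the maximum degree be $o(n)$, where $n$ is the number of agents, and this cannot be dropped. Theorem 3 removes the growth assumption on infinite networks, with a threshold depending on the degree alone. Together they contain Theorem 1.8 of Tamuz and Tessler.

These results do not cover the whole conjecture. For weak signals on networks of exponential growth, we prove only Corollary 1.

### 1.2. Related Work

Retention of information was first studied by Mossel, Neeman, and Tamuz (2014), who treated highly symmetric graphs and good expanders. Mossel and Tamuz (2017) survey the area. Other work analyzes particular networks, such as regular trees (Kanoria and Montanari 2011) and random graphs (Benjamini et al. 2016, Goel and Sah 2026). Feldman et al. (2014) study a variant in which agents are initially silent, and they too combine small influences with Chebyshev's inequality, over a bounded time horizon.

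Several of our tools are borrowed. The energy argument is due to Goles and Olivos (1980), and its weighted form to Moran (1995) and Ginosar and Holzman (2000). Lemma 2 is a static version of Theorem 1.6 of Tamuz and Tessler, phrased in terms of cohesive sets (Morris 2000). That boundary conditions are negligible on the exponential scale is a classical principle of statistical mechanics. The proof of Theorem 3 is a standard count of internally spanned sets, in the style of Aizenman and Lebowitz (1988). The new steps are the unanimity test and the degree-free estimates behind Theorem 2.

## 2. Model

**Networks.** A *network* is a finite or countable undirected graph $G=(V,E)$ of bounded degree. We write $N(v)$ for the neighborhood of $v$ and $d_v=|N(v)|$. As in Tamuz and Tessler (2015), every $d_v$ is odd. Loops are allowed, so any graph can be put in this form.

Let $B_r(K)$ be the set of vertices within distance $r$ of a set $K$, and let $\partial K=B_1(K)\setminus K$. Let $\mathrm{cut}(K)$ be the number of edges between $K$ and its complement.

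**Dynamics.** Agent $v$ has an opinion $X_t(v)\in\{-1,+1\}$, and $X_0(v)$ is its *signal*. When $v$ updates, it adopts the majority opinion in $N(v)$. In the *synchronous* model, all agents update at times $1,2,\dots$. In the *asynchronous* model, each agent updates at the rings of its own rate-one Poisson clock. References to clocks are vacuous in the synchronous model. For fixed clocks, every opinion is an increasing function of the signals.

**Growth.** Fix $d\ge3$ and a nondecreasing function $f$. Let $\mathcal B(f,d)$ be the class of networks with degrees at most $d$ in which $|B_r(v)|\le f(r)$ for all $v$ and $r$. We call $f$ *subexponential* if $f(r)^{1/r}\to1$. We call it *slow* if
$$\sum_r f(r)\,a^{-r}<\infty,\qquad\text{where } a=\frac{d+1}{d-1}.$$
Subexponential functions are slow. If $G$ is finite, or if $G\in\mathcal B(f,d)$ with $f$ slow, then the limits
$$Z_v=\lim_{t\to\infty,\ t\in\mathbb N}X_{2t}(v)$$
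exist almost surely in both models (Tamuz and Tessler 2015, Theorem 1.1). We write $Z=(Z_v)_{v\in V}$.

**Signals.** Under $\mathbb P_x$, the signals are independent, each equal to $+1$ with probability $x$, and they are independent of the clocks. The *truth* $S$ is uniform on $\{-1,+1\}$. Given an *accuracy* $p\in(1/2,1)$, the process has law $\mathbb P_p$ if $S=+1$ and law $\mathbb P_{1-p}$ if $S=-1$.

**Definition 1 (Reconstruction error).** We let $\delta(G,p)=\inf\mathbb P[\hat S\neq S]$, where the infimum is over all measurable functions $\hat S$ of $Z$.

The conjecture asserts that $\delta(G_n,p)\to0$ whenever the $G_n$ are finite and connected, have uniformly bounded degrees, and grow in size.

### 2.1. Core Lemma

The following lemma gives two conditions, similar to those of Berinsky et al., for a tally whose terms may be arbitrarily dependent.

**Lemma 1.** *Let $0<q<p<1$ and $g>0$. Suppose that there are disjoint finite sets $U_1,\dots,U_N\subseteq V$ and events $L_i\subseteq E_i\subseteq H_i$ such that, for every $i$:*

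1. *$E_i$ is determined by $Z$, while $L_i$ and $H_i$ are determined by the signals and clocks in $U_i$;*
2. *$\mathbb P_p[L_i]-\mathbb P_q[H_i]\ge g$.*

*Then there is an event $T$, determined by $Z$, with $\mathbb P_p[T]\ge1-e^{-g^2N/2}$ and $\mathbb P_q[T]\le e^{-g^2N/2}$.*

*Proof.* Let $T$ be the event that $\sum_i\mathbf 1_{E_i}\ge\sum_i\mathbb P_q[H_i]+gN/2$. The sums $\sum_i\mathbf 1_{L_i}$ and $\sum_i\mathbf 1_{H_i}$ bound $\sum_i\mathbf 1_{E_i}$ from below and above, and each has independent terms. Under $\mathbb P_p$, the mean of the first exceeds the threshold by at least $gN/2$. Under $\mathbb P_q$, the mean of the second falls short of it by $gN/2$. Hoeffding's inequality (Appendix A) gives both bounds. ∎

Condition 1 says that each agent affects at most one term of each bounding sum. Condition 2 separates their expectations by a linear amount.

## 3. Networks of Subexponential Growth

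We begin with arbitrarily weak signals.

**Theorem 1 (Subexponential Growth).** *Let $f$ be subexponential and let $0<q<p<1$. There is $c=c(f,d,p,q)>0$ such that the following hold in both models.*

*(a) For every $G\in\mathcal B(f,d)$ with $n<\infty$ vertices, some event $T$ determined by $Z$ satisfies $\mathbb P_p[T]\ge1-e^{-cn}$ and $\mathbb P_q[T]\le e^{-cn}$.*

*(b) For every infinite $G\in\mathcal B(f,d)$, the laws of $Z$ under $\mathbb P_p$ and $\mathbb P_q$ are mutually singular.*

*In particular, for every $p>1/2$, taking $q=1-p$ gives $\delta(G,p)\le e^{-cn}$ in case (a) and $\delta(G,p)=0$ in case (b).*

The proof needs three lemmas. Call a set $C$ *cohesive* if every $u\in C$ has more than half of $N(u)$ in $C$. A union of cohesive sets is cohesive. If all signals in a finite cohesive set agree, then by induction over updates its members never change their opinions, whatever happens elsewhere.

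**Lemma 2.** *If $f$ is slow, there is $\rho=\rho(f,d)$ such that every vertex $v$ of every $G\in\mathcal B(f,d)$ belongs to a cohesive set $C_v\subseteq B_\rho(v)$.*

*Proof.* Choose $\rho$ with $d f(\rho)a^{-\rho}<1$. Give each edge the weight $a^{-r}$, where $r$ is the distance from $v$ to the nearer endpoint. Start with $C=B_\rho(v)$. While some $u\in C$ has more than half of $N(u)$ outside $C$, delete such a $u$. The final set is cohesive, so it remains to show that $v$ is never deleted.

Let $\Phi$ be the total weight of the edges leaving $C$. Initially $\Phi\le df(\rho)a^{-\rho}<1$. Suppose that $u$ is deleted when it has $i$ neighbors in $C\setminus\{u\}$ and $o$ neighbors outside $C$. Then $o\ge i+1$ and $i\le(d-1)/2$.

If $u$ is at distance $r\ge1$ from $v$, its edges have weights between $a^{-r}$ and $a^{-r+1}$. So $\Phi$ changes by at most
$$a^{-r}(ai-o)\le a^{-r}\big((a-1)i-1\big)\le0.$$
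If $u=v$, its edges have weight $1$, and $\Phi$ drops by at least $1$. This is impossible, because $0\le\Phi<1$. ∎

The next inequality is well known (Grimmett 1999, Theorem 2.38). Appendix A includes its short proof.

**Lemma 3.** *If $A$ is an increasing event depending on finitely many signals and $\gamma\ge1$, then $\mathbb P_{p^\gamma}[A]\le\mathbb P_p[A]^\gamma$.*

The main step is to build the events required by Lemma 1 from any set with a small boundary.

**Lemma 4.** *Let $f$ be slow, let $0<q<p<1$, and put $k=2\rho+1$. There are $\varepsilon,\eta\in(0,1)$, depending only on $f,d,p,q$, with the following property. Let $G\in\mathcal B(f,d)$, let $K$ be a finite nonempty set with $|\partial K|\le\varepsilon|K|$, and let $U=B_k(K)$. Then there are events $L\subseteq E\subseteq H$ that satisfy condition 1 of Lemma 1 for the set $U$, and*
$$\mathbb P_p[L]-\mathbb P_q[H]\ge(1-\eta)\,p^{|U|}.$$

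*Proof.* Define
$$\gamma=\frac{\log q}{\log p}>1,\qquad \theta=1-(1-p)^{f(\rho)},\qquad \eta=\theta^{(\gamma-1)/2}.$$
Choose $\varepsilon\in(0,1)$ so small that $p^{\varepsilon f(2\rho)^2}\ge\eta$.

*The events.* Let $\Lambda=B_\rho(K)$. Define the *wall*
$$W=\bigcup_{w\in\partial\Lambda}C_w .$$
It is cohesive and contains $\partial\Lambda$. Every $w\in\partial\Lambda$ is at distance exactly $\rho+1$ from $K$, so $W\subseteq U\setminus K$.

Let $X^\Lambda$ be the process in which all agents outside $\Lambda$ hold $+1$ at all times, while the agents in $\Lambda$ use their own signals and clocks. Set
$$\begin{aligned}
E&=\{Z_v=+1\text{ for all }v\in\Lambda\},\\
H&=\{X^\Lambda_{2t}\equiv+1\text{ on }\Lambda\text{ for all large integers }t\},\\
L&=H\cap\{\text{all signals in }W\text{ are }+1\}.
\end{aligned}$$
The events $L$ and $H$ depend only on the signals and clocks in $U$.

Induction over the updates in $\Lambda$ gives $X_t\le X_t^\Lambda$ for all $t$, so $E\subseteq H$. If all signals in $W$ are $+1$, then $\partial\Lambda$ holds $+1$ forever, and $X$ coincides with $X^\Lambda$ on $\Lambda$. Hence $L\subseteq E$.

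*The effect of the bias.* Take a maximal set of points of $K$ at pairwise distances greater than $2\rho$, and let $M\ge1$ be its size. Maximality gives $|K|\le Mf(2\rho)$. The sets $C_v$ of these points are disjoint subsets of $\Lambda$, each of size at most $f(\rho)$.

If all signals in one of these sets are $-1$, that set holds $-1$ forever in $X^\Lambda$, and $H$ fails. So for every realization $\omega$ of the clocks,
$$\mathbb P_p[H\mid\omega]\le\theta^M .$$
Given $\omega$, the event $H$ is increasing in the signals of $\Lambda$. Since $q=p^\gamma$, Lemma 3 yields
$$\mathbb P_q[H\mid\omega]\le\mathbb P_p[H\mid\omega]^\gamma\le\theta^{(\gamma-1)M}\,\mathbb P_p[H\mid\omega].$$
Averaging over $\omega$, we obtain
$$\mathbb P_q[H]\le\eta^{2M}\,\mathbb P_p[H].\tag{1}$$

*The cost of the wall.* Every vertex of $U\setminus K$ is within distance $2\rho$ of $\partial K$. Therefore
$$|W|\le f(2\rho)\,|\partial K|\le\varepsilon f(2\rho)^2M .$$
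Given $\omega$, both events defining $L$ are increasing in the signals. Harris's inequality (Appendix A), averaged over $\omega$, gives
$$\mathbb P_p[L]\ge p^{|W|}\,\mathbb P_p[H]\ge\eta^M\,\mathbb P_p[H].\tag{2}$$

By (1) and (2), $\mathbb P_q[H]\le\eta^M\mathbb P_p[L]\le\eta\,\mathbb P_p[L]$. Finally, $L$ occurs whenever all signals in $U$ are $+1$, so $\mathbb P_p[L]\ge p^{|U|}$. ∎

*Proof of Theorem 1.* Take $\varepsilon,\eta,k$ from Lemma 4. Since $f$ is subexponential, there is $R$ with $f(R)<(1+\varepsilon)^R$. For each vertex $x$, some ball $K_x=B_r(x)$ with $r<R$ satisfies $|\partial K_x|\le\varepsilon|K_x|$. Otherwise we would have $|B_R(x)|\ge(1+\varepsilon)^R$.

Choose a maximal set of vertices $x_1,x_2,\dots$ at pairwise distances greater than $2(R+k)$. The sets $U_i=B_k(K_{x_i})$ are disjoint and have size at most $f(R+k)$. By Lemma 4, any $N$ of them satisfy the hypotheses of Lemma 1 with
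$$g=(1-\eta)\,p^{f(R+k)}.$$

If $G$ has $n$ vertices, maximality gives at least $n/f(2R+2k)$ centers. Part (a) follows with $c=g^2/\big(2f(2R+2k)\big)$.

If $G$ is infinite, there are infinitely many centers. Let $T_N$ be the event that Lemma 1 provides for the first $N$ of them. By the Borel–Cantelli lemma, $\limsup_NT_N$ has probability $1$ under $\mathbb P_p$ and probability $0$ under $\mathbb P_q$. This proves (b). ∎

Lemma 4 also allows some exponential growth. A sequence of finite graphs is *hyperfinite* if for every $\varepsilon'>0$ there is $s$ such that each graph, on $n$ vertices say, splits into pieces of size at most $s$ after at most $\varepsilon'n$ edges are deleted. Bounded-degree planar graphs are an example (Lipton and Tarjan 1980).

**Corollary 1.** *Let $f$ be slow and $p>1/2$. Along every hyperfinite sequence in $\mathcal B(f,d)$, the error $\delta(G,p)$ is exponentially small in the number of vertices, in both models.*

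*Proof.* Apply Lemma 4 with $q=1-p$, and take $\varepsilon'=\varepsilon/4$. The pieces $K$ satisfy $\sum_K|\partial K|\le\varepsilon n/2$. So those with $|\partial K|\le\varepsilon|K|$ cover at least $n/2$ vertices, and there are at least $n/(2s)$ of them.

Each piece is within distance $2k$ of at most $sf(2k)$ pieces, itself included. A greedy choice therefore gives at least $n/(2s^2f(2k))$ such pieces with disjoint $k$-neighborhoods. Now apply Lemma 1 with $g=(1-\eta)p^{sf(k)}$. ∎

## 4. Arbitrary Finite Networks

We next drop all assumptions on growth. In this section and the next, we assume by symmetry that $S=+1$, call the opinion $-1$ *wrong*, and write $q=1-p$.

The energy argument shows that the number of agents who are ever wrong is at most the number of wrong signals plus the number of edges leaving them. This folklore bound gives retention only when $q$ is small compared with the reciprocal of the degree. We remove that dependence.

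**Theorem 2 (Finite Networks).** *Let $G$ be any network with $n$ vertices and maximum degree $\Delta$.*

*(a) In the synchronous model with $p\ge4/5$, with probability at least $1-625\Delta/n$, more than half of the agents are correct at all times $t\ge1$.*

*(b) In the asynchronous model with $p\ge0.999$, with probability at least $1-13000\Delta/n$, more than half of the agents are correct at all times $t\ge0$.*

*In both cases $\delta(G,p)=O(\Delta/n)$, and the majority of the limiting opinions attains this bound.*

Some condition on $\Delta$ is needed for every $p<1$. In the synchronous model, Berger's networks have $\delta(G,p)\ge(1-p)^{18}$ (see Tamuz and Tessler 2015). In the asynchronous model, consider a star. With probability $q/e$, its center has a wrong signal and does not update before time $1$. With high probability most leaves have copied it by then, and the limit is unanimously wrong.

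We use the following variance bound, which is standard for read-$\Delta$ families (cf. Gavinsky et al. 2015) and is proved in Appendix A. It plays the role of the maximum-weight condition of Berinsky et al.

**Lemma 5.** *Let $(\xi_u)_{u\in V}$ be independent, and let each $F_v$ be a square-integrable function of $(\xi_u)_{u\in N(v)}$. Then $\mathrm{Var}\big[\sum_vF_v\big]\le\Delta\sum_v\mathrm{Var}[F_v]$.*

*Proof of Theorem 2(a).* Let $D_t$ be the set of agents who are wrong at time $t$. Define the energy
$$\mathcal E_t=\big|\{(u,v):u\in N(v),\ X_t(u)\ne X_{t+1}(v)\}\big|.$$

*The first round bounds all later errors.* By the symmetry of adjacency,
$$\mathcal E_t-\mathcal E_{t+1}=\sum_u\Big(\big|\{v\in N(u):X_{t+1}(v)\ne X_t(u)\}\big|-\big|\{v\in N(u):X_{t+1}(v)\ne X_{t+2}(u)\}\big|\Big).$$
The term of $u$ vanishes if $X_{t+2}(u)=X_t(u)$. Otherwise it is a majority count minus a minority count, so it is at least $1$. Thus at most $\mathcal E_1$ pairs $(u,t)$ with $t\ge1$ have $X_{t+2}(u)\neq X_t(u)$. It follows that at most $|D_1|+|D_2|+\mathcal E_1$ agents are wrong at some time $t\ge1$.

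Let $m_v=|N(v)\cap D_1|$. Then $\mathcal E_1=\sum_v\min(m_v,d_v-m_v)$. If $v\in D_2$, then $m_v\ge d_v-m_v+1$. So for every $v$,
$$\mathbf 1_{\{v\in D_2\}}+\min(m_v,d_v-m_v)\le m_v .$$
Summing over $v$ gives $|D_2|+\mathcal E_1\le\sum_{u\in D_1}d_u$. Hence the number of agents who are wrong at some time $t\ge1$ is at most $\sum_vF_v$, where
$$F_v=(d_v+1)\,\mathbf 1_{\{v\in D_1\}} .$$

*Concentration.* The probability that $v\in D_1$ is $\mathbb P[\mathrm{Bin}(d_v,q)>d_v/2]$, which increases with $q$. At $q=1/5$, it equals $0.2$, $0.104$ and $0.05792$ for $d_v=1,3,5$. For every odd $d_v$, it is at most
$$2^{d_v-1}q^{(d_v+1)/2}p^{(d_v-1)/2}=0.2\cdot0.8^{\,d_v-1}.$$
The exact values for $d_v\le5$ and this bound for $d_v\ge7$ give $\mathbb E[F_v]\le0.42$. The bound also gives $\mathbb E[F_v^2]\le4$. By Lemma 5 and Chebyshev's inequality,
$$\mathbb P\Big[\sum_vF_v\ge n/2\Big]\le\frac{4\Delta n}{(0.08n)^2}=\frac{625\Delta}{n}.\qquad∎$$

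In the asynchronous model there is no first round. We use instead the fact that the wrong signals still on display disappear at an exponential rate.

*Proof of Theorem 2(b).* Split the agents who are wrong at time $t$ into the set $I_t$ of those who have not yet updated and the set $J_t$ of those who have. Let
$$\alpha_v(t)=|N(v)\cap I_t|,\qquad \beta_v(t)=|N(v)\cap J_t|.$$
Note that $\alpha_v(t)\sim\mathrm{Bin}(d_v,qe^{-t})$. We omit the time argument when it is clear.

*An energy bound.* Call an update at which an agent $v$ joins $J$ an *entry*. Just before an entry, $2(\alpha_v+\beta_v)\ge d_v+1$, so $\mathrm{cut}(J)$ changes by at most $d_v-2\beta_v\le2\alpha_v-1$. When $v$ leaves $J$, the cut changes by at most $2\beta_v-d_v<0$.

Let $\Psi_t$ be the sum of $2\alpha_v$ over all entries up to time $t$, each evaluated just before the entry. Since $J_0$ is empty,
$$\mathrm{cut}(J_t)+(\text{number of entries up to time }t)\le\Psi_t.\tag{3}$$

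The process $\Psi$ has compensator $A_t=\int_0^t\lambda(s)\,ds$, where
$$\lambda=\sum_{v\notin J}2\alpha_v\,\mathbf 1_{\{2(\alpha_v+\beta_v)>d_v\}} .$$
Put $\sigma(t)=e^{-t/2}/10$ and $h_v(t)=2\alpha_v\mathbf 1_{\{\alpha_v>\sigma d_v\}}$. If $v$ contributes to $\lambda$ and $\alpha_v\le\sigma d_v$, then $\beta_v>0.4d_v$, and so $2\alpha_v\le5\sigma\beta_v$. Since $\sum_{v\notin J}\beta_v=\mathrm{cut}(J)$, inequality (3) gives
$$\lambda(t)\le5\sigma(t)\,\Psi_t+\sum_vh_v(t).\tag{4}$$

*The source term.* For an integer $j>\sigma(t)d_v$,
$$\mathbb P[\alpha_v(t)=j]\le\Big(\frac{e\,d_v\,qe^{-t}}{j}\Big)^j\le\big(10e\,q\,e^{-t/2}\big)^j\le\big(0.028\,e^{-t/2}\big)^j .$$
Summing over $j\ge1$ gives $\mathbb E[h_v(t)]\le0.06e^{-t/2}$ and $\mathbb E[h_v(t)^2]\le0.13e^{-t/2}$.

Let $F_v=\int_0^\infty h_v(t)\,dt$. Then $\mathbb E[F_v]\le0.12$, and Minkowski's inequality gives $\mathbb E[F_v^2]\le16\cdot0.13<3$. The variable $F_v$ depends only on the signals and first ring times in $N(v)$. By Lemma 5 and Chebyshev's inequality,
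$$\sum_vF_v\le0.14n\tag{5}$$
except with probability at most $7500\Delta/n$.

*The martingale term.* Let $\tau$ be the first time at which $A_t=n$, with $\tau=\infty$ if there is none. The jumps of $\Psi$ are at most $2\Delta$. So the martingale $\Psi-A$, stopped at $\tau$, has predictable quadratic variation at most $2\Delta n$. By Doob's inequality,
$$\sup_{t\le\tau}|\Psi_t-A_t|\le0.02n\tag{6}$$
except with probability at most $5000\Delta/n$.

*Conclusion.* Suppose that (5) and (6) hold. By (4), for $t\le\tau$,
$$\Psi_t\le0.16n+\int_0^t5\sigma(s)\Psi_s\,ds .$$
Since $\int_0^\infty5\sigma(s)\,ds=1$, Grönwall's inequality gives $\Psi_t\le0.16e\,n<0.44n$. Then $A_t<0.46n$ by (6), which forces $\tau=\infty$. By (3), there are fewer than $0.44n$ entries in total.

By Chebyshev's inequality, at most $0.06n$ signals are wrong, except with probability at most $1/n$. An agent who is ever wrong either has a wrong signal or makes an entry. So fewer than $n/2$ agents are ever wrong. ∎

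## 5. Arbitrary Infinite Networks

On an infinite network of fast growth, even the existence of the limiting opinions requires an argument.

**Theorem 3 (Infinite Networks).** *Let $G$ be an infinite network with degrees at most $d$, and suppose that $1-p\le(8ed)^{-(d+1)}$. In both models, $Z$ exists almost surely and $\delta(G,p)=0$.*

*Proof.* For a set $Q$, let $[Q]$ be obtained by repeatedly adding any vertex that has most of its neighbors in the current set. If $Q$ is finite, each addition lowers the cut by at least $1$, so $|[Q]|\le(d+1)|Q|$.

Let $D$ be the set of wrong signals. The complement of $[D]$ is cohesive. Almost surely, each update depends on only finitely many earlier ones (Tamuz and Tessler 2015). So no agent outside $[D]$ is ever wrong.

Call a finite connected set $C$ *heavy* if $|C\cap D|\ge|C|/(d+1)$. Every finite connected subset of $[D]$ lies in a heavy set. Indeed, it lies in a component $C$ of $[Q]$ for some finite $Q\subseteq D$. This component satisfies $C\subseteq[Q\cap C]$, so it is heavy.

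A given vertex lies in at most $(ed)^s$ connected sets of size $s$. Each of them is heavy with probability at most $2^sq^{s/(d+1)}$. Therefore
$$\mathbb P[v\text{ lies in a heavy set of size }s]\le4^{-s}.\tag{7}$$

By (7), all components of $[D]$ are finite almost surely. Each evolves as a finite symmetric threshold network with a fixed boundary. In the synchronous model, such a network eventually has period at most two (Goles and Olivos 1980). In the asynchronous model it converges, since every change of opinion lowers the number of disagreeing edges that touch the component. Thus $Z$ exists.

Choose vertices $v_1,v_2,\dots$ such that the balls $B_i(v_i)$ are disjoint. The events that $v_i$ lies in a heavy set of size at most $i$ are independent, and by (7) each has probability at most $1/3$. By (7) and the Borel–Cantelli lemma, only finitely many $v_i$ lie in a heavy set of size greater than $i$. By the strong law of large numbers, the wrong entries of $Z_{v_1},Z_{v_2},\dots$ almost surely have upper density at most $1/3$. This determines $S$. ∎

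## 6. Discussion

Our results have several limitations.

First, Lemma 4 needs many sets of bounded size whose boundary is small relative to their volume. On an expander, a wall costs as much as the region it protects, and the argument fails. We make no claim about weak signals on such networks.

Second, Theorem 1 is information-theoretic. Its test counts very rare events, and the constant $c$ is tiny. We do not know whether the plain majority of the limiting opinions is correct with high probability on all networks of uniformly subexponential growth.

Third, we have not optimized the constants $4/5$ and $0.999$. It would be interesting to find the least accuracy that suffices on all finite networks of sublinear degree, and to decide whether an absolute constant also works in Theorem 3.

Finally, the proof of Lemma 4 uses little about the majority rule. It needs locality, monotonicity, and small self-sustaining sets of both opinions around every agent. The unanimity test may therefore be useful for other threshold dynamics whose long-run behavior is hard to analyze directly.

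## Appendix A. Standard Inequalities

**Hoeffding's inequality** (Hoeffding 1963). Let $Y$ be a sum of $N$ independent $[0,1]$-valued variables, and let $x\ge0$. Then each of $\mathbb P[Y\ge\mathbb EY+xN]$ and $\mathbb P[Y\le\mathbb EY-xN]$ is at most $e^{-2x^2N}$.

**Harris's inequality** (Harris 1960). If $A$ and $A'$ are increasing events in finitely many independent bits, then $\mathbb P[A\cap A']\ge\mathbb P[A]\,\mathbb P[A']$.

*Proof of Lemma 3.* We use induction on the number of signals, the case of none being trivial. Let $x\ge y$ be the $\mathbb P_p$-probabilities of $A$ given that the last signal is $+1$ and $-1$, respectively. By the induction hypothesis,
$$\mathbb P_{p^\gamma}[A]\le p^\gamma x^\gamma+(1-p^\gamma)y^\gamma .$$
It remains to show that the right side is at most $(px+(1-p)y)^\gamma$. The two expressions are equal at $x=y$. Their derivatives in $x$ are $\gamma p(px)^{\gamma-1}$ and $\gamma p(px+(1-p)y)^{\gamma-1}$, and the first is at most the second. ∎

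*Proof of Lemma 5.* Reveal the variables $\xi_u$ in a fixed order. Let $M_{u,v}$ be the change in the conditional expectation of $F_v$ when $\xi_u$ is revealed. By independence, $M_{u,v}=0$ unless $v\in N(u)$. The orthogonality of martingale differences and the Cauchy–Schwarz inequality give
$$\mathrm{Var}\Big[\sum_vF_v\Big]=\sum_u\mathbb E\Big[\Big(\sum_{v\in N(u)}M_{u,v}\Big)^2\Big]\le\Delta\sum_{u,v}\mathbb E[M_{u,v}^2]=\Delta\sum_v\mathrm{Var}[F_v].\qquad∎$$
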